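\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\cond}{\operatorname{cond}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[One twisted $L$-function]{Recovering an abelian variety over a function field from one twisted $L$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}


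\begin{abstract}
Let $A$ be an abelian variety over a global function field $K$. We consider the question of whether $K$ and the isogeny class of $A$ can be read off from the $L$-function of a single twist of $A$. The untwisted $L$-function does not suffice, and can even be equal to $1$. We show that there is a Dirichlet character $\chi$ of odd order such that $L(A,\chi,s)$ determines both $K$ and the isogeny class of $A$. The comparison is with all abelian varieties of at least the same dimension over all global fields, twisted by characters of odd order that are unramified at the bad places. As an application, we prove that the unlabelled set of these twisted $L$-functions determines $K$ and the isogeny class of $A$, with no condition on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a nonzero abelian variety over a global field $K$. By a \emph{character} of $K$ we mean a character of finite order of a ray class group, taken with its conductor as modulus. We say that a character $\chi$ is \emph{prime to $A$} if it is unramified at every place where $A$ has bad reduction. In this case the twisted $L$-function is
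$$L(A,\chi,s) = \prod_{P} E_P\bigl(\chi(P)\, \mathrm{N}P^{-s}\bigr)^{-1},$$
where $P$ runs over the finite places at which $\chi$ is unramified and $E_P \in \Z[T]$ is the Euler polynomial of $A$ at $P$.

If $K$ is given, and we know which polynomial $E_P$ belongs to which place, then the isogeny theorem determines $A$ up to isogeny. What remains of this once the Euler factors have been multiplied together? Over a function field the product is just a rational function of $p^{-s}$, and it displays neither the places nor the field. Examples of the resulting coincidences are given in the next section. Nevertheless, one well chosen twist is enough.

\begin{theorem}\label{thm:main}
Let $A$ be a nonzero abelian variety over a global function field $K$. There is a character $\chi$ of $K$, of odd order and prime to $A$, with the following property. Suppose that
$$L(A',\chi',s) = L(A,\chi,s),$$
where $A'$ is an abelian variety over a global field $K'$ with $\dim A' \geq \dim A$, and $\chi'$ is a character of $K'$ of odd order and prime to $A'$. Then there is a field isomorphism $\iota\colon K \to K'$ such that $A'$ is isogenous over $K'$ to $\iota_* A$.
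\end{theorem}

No bound is assumed on the genus of $K'$, on its constant field, or on the conductors of $A'$ and $\chi'$. The conditions on the order of $\chi'$ and on the dimension of $A'$ cannot be omitted (Examples \ref{ex:quadratic} and \ref{ex:weil}).

The closest earlier result that we know of is due to Smit \cite{Smit}. He recovers a number field, together with the isogeny class of an abelian variety over it, from the family of all twisted $L$-functions labelled by the character group. For the field alone, Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} recover any global field from its labelled Dirichlet $L$-functions. They also show that a number field is determined by a single such $L$-function. That argument induces the character to $\Q$, where an $L$-function determines the representation, and this step has no counterpart in characteristic $p$. Booher and Voloch \cite{BV1,BV2} recover curves over finite fields from labelled families of $L$-functions with restricted ramification. As far as we know, the problem of recovering an abelian variety and its base field from a single $L$-function has remained open over function fields.

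The proof has two parts. In Section \ref{section:pencils} we show that a bijection between the places of two function fields, with finitely many places left out, comes from a field isomorphism if it respects enough pencils. In Section \ref{section:twists} we construct $\chi$. Its order is nearly as large as its conductor allows, which confines $(K',A')$ to a finite list and separates the Euler factors. Each place in its conductor records one subfield of $K$, and in this way one pencil. The result is Theorem \ref{thm:galois}, which concerns $\ell$-adic representations. Theorem \ref{thm:main} and two corollaries are deduced from it in Section \ref{section:applications}.

\section{Examples of coincidences}

The first example shows that a twist is needed. The other two explain the hypotheses of Theorem \ref{thm:main}.

\begin{example}
Let $K = \F_q(t)$ have characteristic at least $5$, and consider the elliptic curves
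$$y^2 = x(x-1)(x-t) \qquad \text{and} \qquad x^3+y^3+z^3 = 3txyz.$$
Both are non-isotrivial with conductor of degree $4$, so both have $L$-function equal to $1$. The first has a place of additive reduction and the second has none. Thus they are not related by an isogeny and an automorphism of $K$.
\end{example}

\begin{example}\label{ex:quadratic}
Let $\eta$ be the character of the quadratic constant field extension of $K$, and let $A^\eta$ be the corresponding twist of $A$. Then $L(A^\eta,\chi\eta,s) = L(A,\chi,s)$ for every $\chi$ prime to $A$. If $A$ is a constant elliptic curve with nonzero Frobenius trace, then $A^\eta$ is not isogenous to $\iota_* A$ for any automorphism $\iota$ of $K$.
\end{example}

\begin{example}\label{ex:weil}
Let $K'/K$ be a finite separable extension with $K' \not\cong K$, and let $A$ be the Weil restriction of an abelian variety $A'$ over $K'$. For every $\chi$ prime to $A$, the character $\chi' = \chi \circ \mathrm{N}_{K'/K}$ is prime to $A'$, and $L(A',\chi',s) = L(A,\chi,s)$. Here $\dim A' < \dim A$.
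\end{example}

\section{Pencils}\label{section:pencils}

From now on $K$ is a function field of genus $g$ with constant field $k = \F_q$, where $q = p^e$. Fix an integer $B \geq 2$ such that $K$ has a place of degree at most $B$. Let $S$ be the sum of all places of degree at most $B$, and let $U$ be the set of the remaining places. For $i \geq 1$ put
$$\fm^i = \{x \in K : v_P(x) \geq i \text{ for all } P \leq S\}, \qquad \fm = \fm^1.$$

Let $K'$ be a function field with the same zeta function as $K$. Then $K'$ has genus $g$, its constant field has $q$ elements, and it has as many places of each degree as $K$. Define $S'$, $U'$ and $\fm'$ in the same way. A \emph{matching} is a degree-preserving bijection $\varphi\colon U \to U'$. We set $\varphi(S) = S'$, and extend $\varphi$ additively to the group of divisors generated by $S$ and $U$.

We call $f \in K$ \emph{admissible} if its degree $[K:k(f)]$ is a prime greater than $\max(p,2g+1)$, and its divisor of poles is reduced and contains $S$. A matching $\varphi$ \emph{preserves} an admissible $f$ if there is $f' \in K'$ such that
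$$\Div f' = \varphi(\Div f), \qquad \Div(f'+1) = \varphi(\Div(f+1)).$$

Recovering addition from multiplicative data is a familiar step in anabelian geometry, see \cite{Uchida} and \cite{BT}. The difficulty here is that a matching says nothing about the individual places of $S$. We begin with a lemma that supplies admissible functions. Its proof is a closed point sieve in the manner of \cite{Poonen}.

\begin{lemma}\label{lemma:grid}
Let $a,b \in \fm^2$. There exist $x,y \in \fm$ with the following properties. Call $x$, $a-x$, $y$, $b-y$ the \emph{steps}, and call the elements $1+\alpha+\beta$ with $\alpha \in \{0,x,a\}$ and $\beta \in \{0,y,b\}$ the \emph{nodes}. Then:
\begin{enumerate}[\normalfont (i)]
\item every step $\sigma$ is nonzero, and $\nu/\sigma$ is admissible for every node $\nu$;
\item neither $x$ nor $a-x$ is a constant multiple of $y$ or of $b-y$.
\end{enumerate}
\end{lemma}

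\begin{proof}
Choose an effective divisor $D_0$ supported in $U$ such that $a,b \in \mathcal{L}(D_0)$, and such that its support contains two places of coprime degrees. For every large prime $n$ there is a divisor $D \geq D_0$ of degree $n$ with the same support. We view elements of the Riemann--Roch space $\mathcal{L}(D)$ as sections, so that the divisor of zeros of $z$ is $\Div z + D$. For (i) it suffices to find $x,y \in \mathcal{L}(D)$ such that every step has a simple zero at each place of $S$, no step has a multiple zero, and no step has a zero in common with a node.

Let $B_0 \geq B$ be at least the degree of every place in the support of $D_0$, and of every zero of the functions $1+a$, $1+b$ and $1+a+b$. At each $P \leq S$, we require $x$ and $y$ to be congruent to a fixed uniformizer modulo $2P$. At each $P \in U$ with $\deg P \leq B_0$, we prescribe values for the sections $x$ and $y$ so that no step vanishes at $P$. This is possible since the residue field has more than two elements. For large $n$ these conditions confine $x$ and $y$ to cosets $X$ and $Y$ of $\mathcal{L}(D-M)$, where the effective divisor $M$ depends on $B_0$ but not on $n$. Our requirements then hold at all places of degree at most $B_0$.

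Let $Z$ be an effective divisor supported at places of degree greater than $B_0$. The space $\mathcal{L}(D-M-Z)$ has dimension at most $\max(0,\, n - \deg M - \deg Z + 1)$. Hence the proportion of elements of $X$, or of $Y$, that lie in a given residue class modulo $Z$ is at most
\begin{equation}\label{eq:proportion}
q^{g}\bigl(q^{-\deg Z} + q^{\deg M - n}\bigr).
\end{equation}

Suppose that a requirement fails at a place $P$ with $\deg P > B_0$. If a step has a multiple zero at $P$, then $\deg P \leq n/2$, and $x$ or $y$ lies in one of two given classes modulo $2P$. Otherwise a step and a node both vanish at $P$, and $\deg P \leq n$. Say that the step is $x$ or $a-x$. Since $1$, $1+a$, $1+b$ and $1+a+b$ do not vanish at $P$, the node must involve $y$. Thus $x \equiv 0$ or $a$, and $y \equiv -1$ or $-1-a$, modulo $P$. The other two steps are treated in the same way.

By \eqref{eq:proportion}, the proportion of pairs in $X \times Y$ for which some requirement fails is at most
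$$C \sum_{\deg P > B_0} q^{-2\deg P} + O\bigl(q^{-n/2}\bigr),$$
where $C$ depends only on $K$, and the implied constant may depend on $B_0$. The proportion for which (ii) fails is $O(1/|Y|)$. The total is less than $1$ if we first take $B_0$ large, and then $n$ large.
\end{proof}

\begin{proposition}\label{prop:reconstruction}
A matching that preserves every admissible function is induced by a field isomorphism $K \to K'$.
\end{proposition}

\begin{proof}
For $z \in 1+\fm$, we write $z^*$ for an element of $1+\fm'$ with $\Div z^* = \varphi(\Div z)$, if there is one. It is then unique, because $S' \neq 0$. In particular $(z_1z_2)^* = z_1^*z_2^*$ whenever the right-hand side is defined.

Let $a,b \in \fm^2$, and take $x,y$ as in Lemma \ref{lemma:grid}. The nodes form a $3 \times 3$ grid, in which neighbouring nodes differ by a step. Consider neighbours $\nu$ and $\nu+\sigma$, and suppose that $\nu^*$ exists. The function $f = \nu/\sigma$ is admissible, and $(\nu+\sigma)/\nu = (f+1)/f$. The corresponding $f'$ has a pole at each place of $S'$. Therefore $(\nu+\sigma)^*$ exists and is equal to $\nu^*(f'+1)/f'$. It follows that
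\begin{equation}\label{eq:edge}
\Div\bigl((\nu+\sigma)^* - \nu^*\bigr) = \Div(\nu^*/f') = \varphi(\Div \sigma).
\end{equation}
Starting from $1^* = 1$, we see that $\nu^*$ exists for every node $\nu$.

Next consider a small square of the grid, with vertices $\nu$, $\nu+\sigma$, $\nu+\tau$ and $\nu+\sigma+\tau$. Put $\Delta_1 = (\nu+\sigma)^* - \nu^*$ and $\Delta_2 = (\nu+\tau)^* - \nu^*$. By \eqref{eq:edge}, the differences along the opposite sides are $c_1\Delta_1$ and $c_2\Delta_2$ for some constants $c_1$ and $c_2$. Thus
$$\Delta_1 + c_2\Delta_2 = \Delta_2 + c_1\Delta_1.$$
By Lemma \ref{lemma:grid} (ii) and \eqref{eq:edge}, the functions $\Delta_1$ and $\Delta_2$ have different divisors, so they are linearly independent over the constants. Hence $c_1 = c_2 = 1$. Adding up over the four small squares, we get
$$(1+a+b)^* - (1+a)^* - (1+b)^* + 1 = 0.$$

So the map $\iota(a) = (1+a)^* - 1$ is additive on $\fm^2$. From $(1+a+b+ab)^* = (1+a)^*(1+b)^*$ it then follows that $\iota(ab) = \iota(a)\iota(b)$. If $\iota(a) = 0$, then $\Div(1+a) = 0$ and so $a = 0$. Every element of $K$ is a quotient of two elements of $\fm^2$, so $\iota$ extends to an embedding of fields $K \to K'$. It satisfies
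$$\Div \iota(z) = \varphi(\Div z) \qquad \text{for all } z \in 1+\fm^2.$$
In particular a nonconstant $z \in 1+\fm^2$ has the same degree as $\iota(z)$, so $\iota$ is surjective. Finally, let $P \in U$. By weak approximation there are $z_1,z_2 \in 1+\fm^2$ whose only common zero is $P$. The only common zero of $\iota(z_1)$ and $\iota(z_2)$ is then both $\iota(P)$ and $\varphi(P)$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $B_1 > B$. There is a finite nonempty set $\cF$ of admissible functions with the following property. If $K'$ has the same zeta function as $K$, and a matching $\varphi$ preserves every $f \in \cF$, then some isomorphism $K \to K'$ agrees with $\varphi$ on all $P \in U$ with $\deg P \leq B_1$.
\end{corollary}

\begin{proof}
There are only finitely many function fields with given genus and given finite constant field, so we may fix $K'$. The matchings form a product of finite sets, one for each degree, and hence a compact space. The matchings for which the conclusion fails form a closed subset. So do those that preserve a given admissible $f$, since this condition involves only finitely many places. By Proposition \ref{prop:reconstruction} the intersection of all these closed sets is empty, so finitely many of them already have empty intersection.
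\end{proof}

\section{Twisted $L$-functions}\label{section:twists}

Fix a prime $\ell \neq p$ and an integer $w \geq 0$. Let $\rho$ be a continuous representation of the absolute Galois group of $K$ on a nonzero finite-dimensional $\overline{\Q}_\ell$-vector space $V$. For a place $P$, with inertia group $I_P$ and geometric Frobenius $\Frob_P$, put
$$E_P(T) = \det\bigl(1 - T\Frob_P \mid V^{I_P}\bigr), \qquad t(P,i) = \operatorname{tr}\bigl(\Frob_P^i \mid V^{I_P}\bigr).$$
We call $\rho$ \emph{integral} if it is semisimple, unramified almost everywhere and pure of weight $w$, and $E_P \in \Z[T]$ for all $P$. A place is \emph{good} if $\rho$ is unramified there, and \emph{bad} otherwise. A character is \emph{prime to $\rho$} if it is unramified at the bad places.

Since we must compare fields with different constant fields, we use the variable $u = p^{-s}$ and write $d(D) = e\deg D$ for the degree of a divisor over $\F_p$. We write $\cond\rho$ and $\cond\chi$ for the degrees over $\F_p$ of the Artin conductors. For $\chi$ prime to $\rho$, the $L$-function of $\rho \otimes \chi$ is
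$$L(\rho,\chi) = \prod_P E_P\bigl(\chi(P)u^{d(P)}\bigr)^{-1},$$
with the places where $\chi$ ramifies omitted. The coefficient of $u^m$ in $u\frac{d}{du}\log L(\rho,\chi)$ is
\begin{equation}\label{eq:coefficient}
c_m = \sum_{d(P) \mid m} d(P)\, t\bigl(P, m/d(P)\bigr)\, \chi(P)^{m/d(P)}.
\end{equation}

\begin{theorem}\label{thm:galois}
Let $\rho$ be an integral representation of $K$. There is a character $\chi$ of odd order, prime to $\rho$, with the following property. Let $\rho'$ be an integral representation of a function field $K'$ of characteristic $p$ with $\dim\rho' \geq \dim\rho$, and let $\chi'$ be a character of odd order, prime to $\rho'$. If $L(\rho',\chi') = L(\rho,\chi)$, then some isomorphism $K \to K'$ carries $\rho$ to a representation isomorphic to $\rho'$.
\end{theorem}

We will use three known results.

\begin{enumerate}[(A)]
\item \emph{The Grothendieck--Ogg--Shafarevich formula} \cite{Raynaud}. The series $L(\rho,\chi)$ is a rational function of $u$. If $r = \dim\rho$, then the degree of its numerator minus the degree of its denominator is
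$$r\bigl(e(2g-2) + \cond\chi\bigr) + \cond\rho.$$

\item \emph{Finiteness.} A given function field has only finitely many integral representations of bounded dimension and bounded conductor, up to isomorphism. Indeed, by a theorem of Deligne \cite[Theorem 5.1]{EK}, a semisimple representation of given dimension and bounded ramification is determined by its Frobenius polynomials at places of bounded degree. By purity and integrality, each of these polynomials has finitely many possible values.

\item \emph{Mann's theorem} \cite{Mann}. Suppose that a rational linear combination of at most $n$ roots of unity is zero. Call two of these roots \emph{equivalent} if their quotient has order dividing $n!$. Then the sum of the terms in each equivalence class is zero.
\end{enumerate}

We also need two lemmas on zeta functions.

\begin{lemma}\label{lemma:classnumber}
For each $q$ there is $\varepsilon > 0$ such that the class number $H$ of a function field of genus $g$ with constant field $\F_q$ satisfies $\log_q H \leq (2-\varepsilon)g + O(1)$.
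\end{lemma}

\begin{proof}
We have $H = \prod_{i=1}^g (q+1-x_i)$, where the $x_i$ are real, $|x_i| \leq 2\sqrt{q}$, and $q+1-\sum x_i$ is the number of places of degree one. By the Drinfeld--Vl\u{a}du\c{t} bound \cite{DV}, this number is at most $(\sqrt{q}-1+o(1))g$ as $g \to \infty$. The inequality of arithmetic and geometric means gives $H \leq (q+\sqrt{q}+o(1))^g$, and $q+\sqrt{q} < q^2$ for all $q \geq 2$.
\end{proof}

\begin{lemma}\label{lemma:zeta}
Suppose that there is a bijection preserving $d(P)$ between cofinite sets of places of two function fields of characteristic $p$. Then the two fields have the same zeta function.
\end{lemma}

\begin{proof}
The quotient of the two zeta functions is a finite product of factors $(1-u^m)^{\pm 1}$. So they have the same zeros and poles away from the circle $|u| = 1$. The poles on $|u| = p^{-1}$ determine the constant field, and hence the denominator. The zeros, which lie on $|u| = p^{-1/2}$, determine the numerator.
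\end{proof}

We now construct the characters. Let $\rho$ be integral of dimension $r$, and choose the integer $B$ of Section \ref{section:pencils} so large that all places in $U$ are good. Let $\cF$ be a finite nonempty set of admissible functions, and let $n_f$ be the degree of $f \in \cF$. Note that $K/k(f)$ is separable. Implied constants below may depend on $K$, $\rho$ and $\cF$.

Choose places $P_1,P_2 \in U$ whose degrees are distinct primes greater than all $n_f$, and which lie in unramified fibres of every $f \in \cF$. The residue degree of $P_i$ over $k(f)$ divides $\deg P_i$ and is at most $n_f$, so it is $1$. Thus each $f$ takes distinct values at the geometric points of $P_1$ and $P_2$. Choose $h \in K$ and positive integers $k_1,k_2$ such that
\begin{equation}\label{eq:h}
\Div h = k_1P_1 - k_2P_2, \qquad t(P_1,k_1) \neq 0, \qquad t(P_2,k_2) \neq 0.
\end{equation}
The first condition can be met since the class number is finite. To meet the others, replace $h$ by a power for which all eigenvalues of $\Frob_{P_1}^{k_1}$ and $\Frob_{P_2}^{k_2}$ have positive real part. Such a power exists by Dirichlet's approximation theorem.

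Let $\F_{q^c}$ contain the constant field of the Galois closure of every $K/k(f)$. Fix a number $b$ that is a power of $q^{cn_f}$ for every $f \in \cF$. For a prime $j > b$ put
$$N(j) = \frac{b^j-1}{b-1}.$$
Then $N(j)$ is prime to $b-1$, and $b$ has order $j$ modulo each prime divisor $\lambda$ of $N(j)$. Hence $\lambda \equiv 1 \pmod{j}$. In particular the numbers $N(j)$ are odd and pairwise coprime.

\begin{lemma}\label{lemma:place}
Let $f \in \cF$. For every large prime $j$ there is a place $\fp$ of $K$ with residue field $\F_{b^j}$ such that:
\begin{enumerate}[\normalfont (i)]
\item $f(\fp)$ lies in the subfield with $b^{j/n_f}$ elements;
\item the multiplicative order of $h(\fp)$ is divisible by $N(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n = n_f$ and $Q = b^{j/n}$. Let $C$ be the curve of $K$, and let $\widetilde{C}$ be the Galois closure of $f\colon C \to \mathbb{P}^1$ over $\F_{q^c}$. It is geometrically irreducible. Its Galois group is transitive of prime degree $n$, so it contains an $n$-cycle $\tau$. Let $Y$ be the twist of $\widetilde{C}$ over $\F_Q$ whose rational points are the $y \in \widetilde{C}(\overline{k})$ sent to $\tau y$ by the $Q$-th power Frobenius. These points lie in $\widetilde{C}(\F_{Q^n})$. Remove from $Y$ the poles of $f$ and the zeros and poles of the functions $h \circ \tau^i$, and call the result $Y^\circ$. Then $|Y^\circ(\F_Q)| = Q + O(\sqrt{Q})$, and $f(y) \in \F_Q$ for all $y \in Y^\circ(\F_Q)$.

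Let $\psi$ be a character of $\F_{Q^n}^\times$ whose order is a prime $\lambda$ dividing $N(j)$. We estimate the sum of $\psi(h(y))$ by the method of \cite{Katz}. The functions $h \circ \tau^i$, for $0 \leq i < n$, define a morphism over $\F_Q$ from $Y^\circ$ to the torus $\operatorname{Res}_{\F_{Q^n}/\F_Q}\mathbb{G}_m$, given on rational points by $y \mapsto h(y)$. Pulling back the Lang torsor gives a tame sheaf of rank one on $Y^\circ$ with trace function $\psi(h(y))$. Over $\overline{k}$ it is a tensor product of Kummer sheaves of the functions $h \circ \tau^i$, each for a character of order $\lambda$.

Let $y_0$ be a geometric point of $\widetilde{C}$ above $P_1$. Then $h$ has order $k_1$ at $y_0$. The images in $C$ of the points $\tau^i y_0$, for $0 \leq i < n$, are distinct points in one fibre of $f$. So $h \circ \tau^i$ is a unit at $y_0$ for $0 < i < n$. As $\lambda > j > k_1$, the sheaf is ramified at $y_0$. Its Euler characteristic is that of $Y^\circ$, so Weil's bound gives
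$$\sum_{y \in Y^\circ(\F_Q)} \psi(h(y)) = O(\sqrt{Q}),$$
uniformly in $j$ and $\psi$. Hence $h(y)$ is a $\lambda$-th power in $\F_{Q^n}$ for at most $Q/\lambda + O(\sqrt{Q})$ of the points $y$.

There are $O(j)$ primes $\lambda$ dividing $N(j)$, and they are congruent to $1$ modulo $j$. Therefore $\sum 1/\lambda = O(j^{-1}\log j)$. For large $j$ we can thus find $y$ such that $h(y)$ is not a $\lambda$-th power for any of them. Let $\fp$ be the place of $K$ below $y$. Then (i) and (ii) hold. The residue field of $\fp$ lies in $\F_{b^j}$ and has more than $N(j) \geq b^{j-1}$ elements, so it equals $\F_{b^j}$.
\end{proof}

For each large integer $J$, choose distinct primes $j_f \in [J,2J]$ for $f \in \cF$, and places $\fp_f$ as in Lemma \ref{lemma:place}. Put $N_f = N(j_f)$ and $N = \prod_f N_f$. All prime divisors of $N$ exceed $J$, so $N$ is prime to the class number of $K$. Hence there is a character $\chi_f$ of order $N_f$ and conductor $\fp_f$ such that, for every $z \in K$ that is a unit at $\fp_f$,
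\begin{equation}\label{eq:kernel}
\chi_f(\Div z) = 1 \quad \Longleftrightarrow \quad z(\fp_f)^{b-1} = 1.
\end{equation}
Set $\chi = \prod_f \chi_f$. We suppress $J$ from the notation. The character $\chi$ has odd order $N$ and is prime to $\rho$. Moreover $\chi(\Div h)$ has order exactly $N$, and
\begin{equation}\label{eq:order}
\log_p N = \cond\chi + O(1).
\end{equation}

Let $D \neq 0$ be a fixed divisor of degree zero. Some multiple of $D$ is the divisor of a nonconstant function $z$, and $\fp_f$ is not a zero of $z^{b-1}-1$ once $J$ is large. So \eqref{eq:kernel} implies that
\begin{equation}\label{eq:separate}
\chi_f(D) \neq 1 \quad \text{for all } f \in \cF \text{ and all large } J.
\end{equation}

\begin{proposition}\label{prop:matching}
For all large $J$ the following holds. Let $K'$, $\rho'$ and $\chi'$ be as in Theorem \ref{thm:galois}, with $L(\rho',\chi') = L(\rho,\chi)$. Then:
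\begin{enumerate}[\normalfont (i)]
\item $K'$ has the same zeta function as $K$, $\dim\rho' = r$, and $\cond\rho' \leq \cond\rho$;
\item there is a matching $\varphi$ that preserves every $f \in \cF$ and satisfies $E_{\varphi(P)} = E_P$ for all $P \in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there are infinitely many $J$ with a triple $(K',\rho',\chi')$ for which the conclusion fails, and choose one triple for each of them. We use primes for the invariants of the triple. Thus $K'$ has genus $g'$, class number $H'$ and $p^{e'}$ constants, and $r' = \dim\rho'$. Let $\ff'$ be the conductor of $\chi'$, and let $G'$ be the group of ray classes of degree zero modulo $\ff'$.

\smallskip
\emph{Step 1: the order $N'$ of $\chi'$ on $G'$ is divisible by $N$.}
Let $m = k_1d(P_1) = k_2d(P_2)$, which does not depend on $J$. By \eqref{eq:separate}, the roots of unity that occur in \eqref{eq:coefficient} are distinct elements of $\mu_N$. Their number is bounded and the prime divisors of $N$ exceed $J$, so they are pairwise inequivalent in the sense of (C). The terms of $P_1$ and $P_2$ are nonzero by \eqref{eq:h}. Hence $c_m \neq 0$. Since $L(\rho',\chi')$ is a power series in $u^{e'}$, it follows that $e'$ divides $m$. So $e'$ is bounded.

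We can write $\chi'(D) = \chi_0'(D)\zeta^{d(D)}$, where $\chi_0'$ has values in $\mu_{N'}$ and $\zeta$ is a root of unity. Then $c_m \in \zeta^m\Q(\mu_{N'})$. Let $\sigma$ be an automorphism of $\overline{\Q}$ that fixes $\mu_{N'}$. Then $\sigma(c_m) = \xi c_m$ for a root of unity $\xi$. Let $R \subseteq \mu_N$ be the set of roots of unity in the nonzero terms of $c_m$. By (C), every element of $\sigma(R)$ is equivalent to an element of $\xi R$. Taking quotients, and using that equivalent elements of $\mu_N$ are equal, we see that $\sigma$ maps the set $RR^{-1}$ into itself.

This set has bounded size and contains the primitive $N$-th root of unity $\chi(\Div h)$. So the degree of $\Q(\mu_N,\mu_{N'})$ over $\Q(\mu_{N'})$ is bounded. If $N \nmid N'$, then this degree is at least $\lambda - 1 \geq J$ for some prime $\lambda \mid N$. Therefore $N \mid N'$ for large $J$.

\smallskip
\emph{Step 2: reduction to a fixed pair $(K',\rho')$.}
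We have $N \leq |G'| \leq H'p^{\cond\chi'}$. By \eqref{eq:order} and Lemma \ref{lemma:classnumber}, there is $\varepsilon > 0$ such that
$$e'(2g'-2) + \cond\chi' \geq \cond\chi + \varepsilon g' - O(1).$$
On the other hand, (A) gives
\begin{equation}\label{eq:degrees}
r'\bigl(e'(2g'-2) + \cond\chi'\bigr) + \cond\rho' = r\bigl(e(2g-2) + \cond\chi\bigr) + \cond\rho.
\end{equation}
Since $r' \geq r$ and $\cond\chi \to \infty$, we conclude that for large $J$
$$r' = r, \qquad g' = O(1), \qquad \cond\rho' = O(1), \qquad \cond\chi' = \cond\chi + O(1).$$

By Zsigmondy's theorem, there is a prime modulo which $p$ has order $d(\fp_f)$. This prime divides $N_f$, and hence $|G'|$, but it does not divide $pH'$. So $\ff'$ contains a place $\fp_f'$ such that $d(\fp_f)$ divides $d(\fp_f')$. The places $\fp_f'$ are distinct, since $\cond\chi' = O(J)$ while a product of two of the $j_f$ is at least $J^2$. Now $\cond\chi' = \sum_f d(\fp_f) + O(1)$ forces
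$$d(\fp_f') = d(\fp_f), \qquad \ff' = \fn' + \sum_f \fp_f',$$
where $\fn'$ is effective of bounded degree.

It follows that $|G'|/N$ is bounded. Thus the Hall subgroup of $G'$ for the primes dividing $N_f$ is cyclic of order $N_f$, and comes from the residue field of $\fp_f'$. Let $\chi_f'$ be the component of $\chi'$ at these primes. By Step 1 it is faithful on that subgroup. So $\chi_f'$ has conductor $\fp_f'$, and satisfies \eqref{eq:kernel} with $K'$ and $\fp_f'$ in place of $K$ and $\fp_f$.

By (B), there are only finitely many possibilities for $(K',\rho',\fn')$ up to isomorphism. Passing to an infinite set of values of $J$, we may assume that this triple does not depend on $J$. Then \eqref{eq:separate} also holds for $K'$ and $\chi_f'$. Fix a nonprincipal ultrafilter on the remaining values of $J$, and say that a statement holds for \emph{most} $J$ if it holds on a member of the ultrafilter. Assertions (i) and (ii) involve only $K'$ and $\rho'$, so we get a contradiction by proving them for our fixed pair.

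\smallskip
\emph{Step 3: the matching.}
Call places $P$ of $K$ and $P'$ of $K'$ \emph{partners} if, for most $J$,
$$\chi_f(P)^{d(P')} = \chi_f'(P')^{d(P)} \quad \text{for all } f \in \cF.$$
Any fixed positive integer is prime to the orders of $\chi_f$ and $\chi_f'$ for large $J$. So \eqref{eq:separate}, for the two fields, shows that no place has two partners.

Fix $m$, and equate the two expressions \eqref{eq:coefficient} for $c_m$. On the side of $K'$ the places of $\fn'$ are omitted. By \eqref{eq:separate}, the roots of unity on one side are pairwise inequivalent for large $J$. By (C), each nonzero term on either side is therefore equal to a term on the other side with an equivalent root of unity. Equivalent roots have the same components at the primes dividing $N_f$. So for most $J$, the places of two terms that correspond in this way are partners.

This holds for each $m$. Hence every place with a nontrivial Euler factor has a partner, and for each $m$ the two places make the same contribution to $c_m$ for most $J$. A polynomial of bounded degree with constant term $1$ is determined by finitely many coefficients of its logarithm. So for such partners and most $J$,
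\begin{equation}\label{eq:euler}
E_P\bigl(\chi(P)u^{d(P)}\bigr) = E_{P'}\bigl(\chi'(P')u^{d(P')}\bigr).
\end{equation}

For a good place $P$, let $\varphi(P)$ be its partner. Comparing degrees in \eqref{eq:euler} gives $d(\varphi(P)) \geq d(P)$, with equality if and only if $\varphi(P)$ is good. The map $\varphi$ is injective and has cofinite image. By Lemma \ref{lemma:zeta}, the fields $K$ and $K'$ have the same zeta function. Now \eqref{eq:degrees} reads $\cond\rho' + r\,d(\fn') = \cond\rho$, and (i) follows.

We claim that for each $m > B$, the map $\varphi$ is a bijection between the places of degree $m$ of the two fields. Both fields have the same number of these, so the claim holds for large $m$. Suppose that it holds for all degrees greater than $m$. Then no place of degree $m$ can be mapped to a place of larger degree, as $\varphi$ is injective, and so the claim holds for $m$. Thus $\varphi$ restricts to a matching $U \to U'$.

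Let $P \in U$, and let $\Lambda$ and $\Lambda'$ be the multisets of inverse roots of $E_P$ and $E_{\varphi(P)}$. By \eqref{eq:euler} we have $\Lambda' = \omega\Lambda$ for a root of unity $\omega$ of odd order. Both multisets are stable under complex conjugation, so $\Lambda' = \omega^{-1}\Lambda$ as well. Then $\omega^2\Lambda = \Lambda$, and hence $\omega\Lambda = \Lambda$. This proves that $E_{\varphi(P)} = E_P$.

\smallskip
\emph{Step 4: the matching preserves each $f \in \cF$.}
Put $n = n_f$ and $Q = b^{j_f/n}$, and define
\begin{align*}
F &= \{z \in K : z(\fp_f) \in \F_Q \text{ for most } J\}, \\
F' &= \{z \in K' : z(\fp_f') \in \F_Q \text{ for most } J\}.
\end{align*}
These are subfields that contain the constants. By Lemma \ref{lemma:place} we have $f \in F$, while $h \notin F$ because $N_f > Q$. Since $n$ is prime, $F = k(f)$.

Let $D$ be a divisor of $K$ of degree zero. We claim that $\chi_f(D)^{Q-1} = 1$ for most $J$ if and only if a positive multiple of $D$ is the divisor of an element of $F$. Indeed, let $mD = \Div z$ with $m > 0$. If $\chi_f(D)^{Q-1} = 1$ for most $J$, then $z^{b-1} \in F$ by \eqref{eq:kernel}. Conversely, if $z \in F$, then $\chi_f(D)^{m(Q-1)} = 1$ for most $J$, and $m$ is prime to $N_f$ for large $J$. The same argument applies to $K'$, $F'$ and $\chi_f'$.

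If $D$ is supported in $U$, then $\chi_f(D) = \chi_f'(\varphi(D))$ for most $J$, by the definition of partners. In particular $F'$ contains nonconstant functions. By a \emph{fibre} we mean the pull-back to $K$ of a place of $F$, or to $K'$ of a place of $F'$. As class numbers are finite, we have shown the following for $D$ of degree zero supported in $U$:
\begin{equation}\label{eq:fibres}
D \text{ is a $\Q$-combination of fibres} \iff \varphi(D) \text{ is a $\Q$-combination of fibres}.
\end{equation}

Let $D_1$ and $D_2$ be distinct fibres supported in $U$, and apply \eqref{eq:fibres} to $(\deg D_2)D_1 - (\deg D_1)D_2$. Distinct fibres have disjoint supports, so taking positive parts shows that $\varphi(D_1)$ is a combination of fibres. The same holds for $\varphi^{-1}$. Up to scalars, the fibres are the nonzero combinations of minimal support. So we obtain a bijection $v \mapsto v'$, from the places of $F$ whose fibre $D_v$ is supported in $U$ to the places of $F'$ whose fibre $D_{v'}$ is supported in $U'$, such that
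$$\varphi(D_v) = \gamma_v D_{v'} \quad \text{with } \gamma_v \in \Q_{>0}.$$
Since $f$ is admissible, the domain of this bijection consists of all places of $F$ other than the pole $\infty$ of $f$.

We next show that $\gamma_v = 1$. If $z \in K'$ and $z^p \in F'$, then $z \in F'$, so $K'/F'$ is separable. Hence almost all fibres on both sides are reduced, and $\gamma_v = 1$ for almost all $v$. For these $v$ we have $n\deg v = [K':F']\deg v'$. Both $F$ and $F'$ have places of every large degree, so $[K':F'] = n$. By Lemma \ref{lemma:zeta} the field $F'$ has genus zero, and so it is rational. Because $n$ is prime, the coefficients of a fibre have greatest common divisor $1$ unless the fibre has the form $nP$. For $P$ in $U$ or $U'$ we have $\deg P \geq 3$, so in that case the Riemann--Hurwitz formula would give
$$3(n-1) \leq 2g-2+2n,$$
contrary to $n > 2g+1$. Therefore $\gamma_v = 1$ and $\deg v' = \deg v$ for all $v \neq \infty$.

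The fields $F$ and $F'$ have the same number of places of each degree. So exactly one place $\infty'$ of $F'$ is not of the form $v'$, and it has degree one. Its fibre contains all places of $S'$, and the images under $\varphi$ of all poles of $f$ in $U$. As $D_\infty$ is reduced, this means that $D_{\infty'} \geq \varphi(D_\infty)$. Both divisors have degree $n$, so they are equal.

Finally, let $v_0$ and $v_1$ be the zeros of $f$ and $f+1$ in $F$. Choose a generator $f'$ of $F'$ that takes the values $\infty$, $0$, $-1$ at $\infty'$, $v_0'$, $v_1'$. Then $\Div f' = \varphi(\Div f)$ and $\Div(f'+1) = \varphi(\Div(f+1))$. This proves (ii), and gives the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}]
By (B), the integral representations of $K$ of dimension $r$ whose conductor has degree at most $\cond\rho$ form a finite set $\mathcal{R}$, up to isomorphism. By the Chebotarev density theorem and semisimplicity, there is $B_1 > B$ such that $\rho$ is distinguished from all other members of $\mathcal{R}$ by the polynomials $E_P$ with $B < \deg P \leq B_1$. Let $\cF$ be the set given by Corollary \ref{cor:finite} for this $B_1$, and construct $\chi$ from $\cF$ with $J$ so large that Proposition \ref{prop:matching} applies.

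Suppose that $L(\rho',\chi') = L(\rho,\chi)$, and let $\varphi$ be the matching given by Proposition \ref{prop:matching}. By Corollary \ref{cor:finite}, some isomorphism $\iota\colon K \to K'$ agrees with $\varphi$ on the places with $B < \deg P \leq B_1$. The representation $\iota^*\rho'$ belongs to $\mathcal{R}$, and has the same Euler polynomials as $\rho$ at these places. Hence $\iota^*\rho' \cong \rho$.
\end{proof}

\begin{remark}
The proof provides infinitely many characters $\chi$, since every large $J$ can be used. Because of the compactness arguments, it gives no explicit bound for the smallest conductor.
\end{remark}

\section{Applications}\label{section:applications}

Let $A$ be a nonzero abelian variety over a function field $K$ of characteristic $p$, and let $\rho_A$ be the representation on $H^1(A_{\overline{K}},\overline{\Q}_\ell)$. It is pure of weight $1$, it is ramified exactly at the places of bad reduction, and its Euler polynomials lie in $\Z[T]$ by \cite[Expos\'e IX]{SGA7}. By the theorem of Zarhin and Mori (see \cite{Zarhin}), it is semisimple and determines $A$ up to isogeny over $K$. In particular $\rho_A$ is integral, with $w = 1$.

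\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\chi$ be the character that Theorem \ref{thm:galois} gives for $\rho_A$, and suppose that $L(A',\chi',s) = L(A,\chi,s)$. The right-hand side is a power series in $p^{-s}$. If $K'$ were a number field, or a function field of another characteristic, then the left-hand side would have a nontrivial Euler factor at a rational prime other than $p$. So $K'$ is a function field of characteristic $p$. By Theorem \ref{thm:galois}, some isomorphism $\iota\colon K \to K'$ carries $\rho_A$ to a representation isomorphic to $\rho_{A'}$. Then $A'$ is isogenous to $\iota_*A$.
\end{proof}

For an abelian variety $A$ over a global field, write
$$\mathcal{T}(A) = \{L(A,\chi,s) : \chi \text{ has odd order and is prime to } A\}.$$
This is only a set of functions. It does not record the characters, their group law, or any multiplicities. For elliptic curves the condition on the dimension in Theorem \ref{thm:main} is automatic, which gives the following.

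\begin{corollary}
Let $E$ be an elliptic curve over a global function field $K$. Then $\mathcal{T}(E)$ has a member with the following property. It lies in $\mathcal{T}(A')$, for a nonzero abelian variety $A'$ over a global field $K'$, if and only if $A'$ is isogenous to $\iota_*E$ for some isomorphism $\iota\colon K \to K'$.
\end{corollary}

In higher dimension, the same condition can be removed by comparing the whole sets.

\begin{corollary}
Let $A$ and $A'$ be nonzero abelian varieties over global function fields $K$ and $K'$. Then the following are equivalent:
\begin{enumerate}[\normalfont (i)]
\item $\mathcal{T}(A) = \mathcal{T}(A')$.
\item There is an isomorphism $\iota\colon K \to K'$ such that $A'$ is isogenous to $\iota_*A$.
\end{enumerate}
\end{corollary}

\begin{proof}
Isogenies and field isomorphisms preserve bad places and twisted $L$-functions, so (ii) implies (i). Both statements are symmetric in $A$ and $A'$, so for the converse we may assume that $\dim A' \geq \dim A$. Let $\chi$ be as in Theorem \ref{thm:main}. By (i) we have $L(A,\chi,s) \in \mathcal{T}(A')$, and the theorem gives (ii).
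\end{proof}

Are the Weil restrictions of Example \ref{ex:weil} the only obstacle to allowing $\dim A' < \dim A$ in Theorem \ref{thm:main}? Our argument does not decide this, since in that case \eqref{eq:degrees} no longer bounds the genus of $K'$.

\end{document}
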